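\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Op}{Op}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\ii{{\bf i}}
\def\ep{\epsilon}
\def\pa{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\oc{{\mathcal O}}
\def\nc{{\mathcal N}}
\def\cc{{\mathcal C}}
\def\tc{{\mathcal T}}
\def\ec{{\mathcal E}}
\def\Sc{{\mathcal S}}
\def\one{{\bf 1}}

\begin{document}

\title[Non-real dissipative eigenvalues]{Non-real dissipative eigenvalues of Maxwell's equations for strictly convex obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

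\begin{abstract}
Let $G_b$ be the generator of Maxwell's equations outside a strictly convex obstacle with boundary condition $\nu\wedge(\nu\wedge E)+\gamma(x)(\nu\wedge H)=0$, where $\gamma>0$, $\gamma\neq1$. We show that, besides the eigenvalues close to the negative real axis, $G_b$ can have a second family of eigenvalues, of the same order $r^2$, in a strip along the imaginary axis. We find a sharp curvature condition under which this family is finite. When an associated metric on the boundary is Zoll or a simple metric of revolution, we obtain a Weyl formula for all eigenvalues in $\re\lambda<0$. The ball is the only strictly convex obstacle for which the second family is finite for every $\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^3$ be a bounded open convex set with $C^\infty$ boundary $\Gamma$. We assume that $K$ is strictly convex, that is, the principal curvatures of $\Gamma$ satisfy $0<\kappa_1\le\kappa_2$. Put $\Omega=\R^3\setminus\bar K$ and let $\nu$ be the unit normal to $\Gamma$ directed into $\Omega$. We study the problem
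\begin{equation}\label{eq:1.1}
\begin{cases}
\pa_tE=\curl H,\qquad \pa_tH=-\curl E\quad{\rm in}\ \R_t^+\times\Omega,\\
\nu\wedge(\nu\wedge E)+\gamma(x)(\nu\wedge H)=0\quad{\rm on}\ \R_t^+\times\Gamma.
\end{cases}
\end{equation}
Throughout the paper $\gamma\in C^\infty(\Gamma)$ is positive and nowhere equal to $1$, and $\gamma_0=\max\{\gamma,1/\gamma\}$. The problem defines a contraction semigroup $e^{tG_b}$ in $L^2(\Omega;\C^6)$. Its generator is the closure of $(E,H)\mapsto(\curl H,-\curl E)$, defined on the fields in $C_0^\infty(\bar\Omega)$ which satisfy the boundary condition.

By eigenvalues we always mean those with $\re\lambda<0$, counted with algebraic multiplicity. They produce asymptotically disappearing solutions, they prevent the completeness of the wave operators \cite{CPR1}, and they are related to the zeros of the scattering matrix \cite{LP}. Colombini, Petkov and Rauch \cite{CPR2} proved that for all $\ep>0$ and $M\in\mathbb N$ the eigenvalues lie in the union of
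$$\Lambda_\ep=\{|\re z|\le C_\ep(1+|\im z|^{1/2+\ep})\},\qquad {\mathcal R}_M=\{|\im z|\le C_M(1+|\re z|)^{-M}\}.$$
Let $\Lambda={\mathcal R}_2\cap\{\re z\le-C_0\}$ with $C_0$ large. After the case of the ball had been treated in \cite{CP}, Petkov \cite{P3} obtained for arbitrary smooth obstacles the formula
\begin{equation}\label{eq:1.2}
\sharp\{\lambda\in\sigma_p(G_b)\cap\Lambda:\ |\lambda|\le r\}=\frac{r^2}{4\pi}\int_\Gamma(\gamma_0^2-1)\,dS+\oc(r).
\end{equation}

These results leave open whether $\Lambda_\ep$ contains infinitely many eigenvalues, and hence whether (\ref{eq:1.2}) describes the whole spectrum. For the wave equation with the condition $\pa_\nu u=\gamma\pa_tu$, $\gamma>1$, outside a strictly convex obstacle, the region $\Lambda_\ep$ contains finitely many eigenvalues \cite{P1}, and the Weyl formula of \cite{P2} counts all eigenvalues. The absence of acoustic eigenvalues for $0<\gamma<1$ is the subject of \cite{P4}, \cite{P5}. We show that Maxwell's equations behave differently.

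Let $N(r)$ be the number of eigenvalues with $|\lambda|\le r$, and let $N_B(r)$ be the number of those which lie outside $\Lambda$. All but finitely many of the latter are non-real. Let $g$ be the induced metric on $\Gamma$, which we use to identify vectors and covectors. We introduce the \emph{Brewster metric} and its dual norm,
$$g_B=s^2g,\qquad p(x,\xi)=\frac{|\xi|}{s(x)},\qquad s=\sqrt{1-\gamma_0^{-2}}.$$
For $\xi\neq0$ let $\kappa_\parallel$ and $\kappa_\perp$ be the normal curvatures of $\Gamma$ in the directions $\xi$ and $\nu\wedge\xi$. Set
\begin{equation}\label{eq:1.3}
a(x,\xi)=\frac{\gamma_0}{2(\gamma_0^2-1)}\bigl(\gamma_0^2\kappa_\parallel-\kappa_\perp\bigr).
\end{equation}
The averages of $a$ along the geodesic flow of $g_B$ are
$$\la a\ra_T=\frac1T\int_0^Ta\circ e^{tH_p}\,dt,\qquad \bar a=\lim_{T\to\infty}\la a\ra_T,\qquad a_-=\sup_{T>0}\ \min\la a\ra_T.$$
The limit exists almost everywhere. Our first result holds for every $K$ and $\gamma$ as above.

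\begin{thm}\label{t1}
We have $N_B(r)=\oc(r^2)$, and for every $\ep>0$ only finitely many eigenvalues outside $\Lambda$ satisfy $\re\lambda\le a_--\ep$. In particular, $N_B(r)$ is bounded if
\begin{equation}\label{eq:1.4}
\kappa_2(x)<\gamma_0^2(x)\,\kappa_1(x),\quad\forall x\in\Gamma.
\end{equation}
If ${\rm ess\,inf}\,\bar a>0$, for instance if the geodesic flow of $g_B$ is ergodic, then $N_B(r)=o(r^2)$.
\end{thm}

We obtain the asymptotic of $N_B(r)$ under either of the following conditions.
\begin{itemize}
\item[(Z)] All geodesics of $g_B$ are closed and have the same least period.
\item[(R)] $K$ and $\gamma$ are invariant under the rotations about an axis, and the $g_B$-length of the parallels has only one critical point, which is non-degenerate.
\end{itemize}
Condition (R) holds for every strictly convex body of revolution with constant $\gamma$. By the uniformisation theorem, (Z) holds on \emph{every} $K$ for suitable $\gamma$. Below, $\vol$ is the symplectic volume in $T^*\Gamma$.

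\begin{thm}\label{t2}
Assume {\rm (Z)} or {\rm (R)}. Then $\bar a$ is smooth for $\xi\ne0$, and for every $\alpha\le0$ such that $\vol\{\bar a=\alpha\}=0$ we have
$$\sharp\{\lambda\in\sigma_p(G_b)\setminus\Lambda:\ |\lambda|\le r,\ \re\lambda<\alpha\}=\frac{r^2}{2\pi^2}\vol\{p\le1,\ \bar a<\alpha\}+o(r^2).$$
In particular, if $\vol\{\bar a=0\}=0$, the counting function of all eigenvalues satisfies
\begin{equation}\label{eq:1.5}
N(r)=\Bigl(\frac1{4\pi}\int_\Gamma(\gamma_0^2-1)\,dS+\frac1{2\pi^2}\vol\{p\le1,\ \bar a<0\}\Bigr)r^2+o(r^2).
\end{equation}
\end{thm}

The second family occurs on all strictly convex obstacles but one.

\begin{thm}\label{t3}
If $K$ is a ball, then $N_B(r)$ is bounded for every $\gamma$. If $K$ is not a ball, then every $C^\infty$ neighbourhood of the constant $1$ contains a function $\gamma>1$ such that $N_B(r)\ge cr^2$ for some $c>0$ and all large $r$.
\end{thm}

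It also occurs for every constant $\gamma\ne1$, and the factor $\gamma_0^2$ in (\ref{eq:1.4}) cannot be improved.

\begin{thm}\label{t4}
Let $\gamma\neq1$ be constant and let $K=\{b^{-2}(x_1^2+x_2^2)+x_3^2<1\}$, $b\ge1$. If $b<\gamma_0$, then $N_B(r)$ is bounded. If $b>\gamma_0$, then {\rm(\ref{eq:1.5})} holds and its second term is positive.

If $b>\gamma_0$ and $2b\notin\Z$, then for all pairs $C^\infty$ close to $(K,\gamma)$ the equator persists as an elliptic closed geodesic of $g_B$, and there are infinitely many non-real eigenvalues whenever its rotation number is irrational.
\end{thm}

We do not know whether (\ref{eq:1.5}) holds with no assumption on the geodesic flow.

Let us describe the proof. In \cite{P3}, as in the work of Sj\"ostrand and Vodev \cite{SjV}, the boundary operator degenerates in the elliptic region and it is compared with a self-adjoint one. Near the imaginary axis it degenerates on $\Sigma=\{p=1\}$, which lies in the hyperbolic region. This set corresponds to the Brewster angle of incidence $\cos\theta=1/\gamma_0$, at which one polarisation is not reflected; the associated surface waves are known in physics as Zenneck waves. The same set appears for scalar equations in \cite{Ga} and \cite{P4}. Whether these waves give eigenvalues is decided by the subprincipal symbol. For the wave equation this symbol is proportional to $\kappa_\parallel/\cos^2\theta+\kappa_\perp>0$, while for Maxwell's equations the polarisation reverses the sign of $\kappa_\perp$. (Direction dependent curvature terms are derived formally for surface plasmons in \cite{BK}.)

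Our main step is Proposition \ref{p41}, which reduces the Maxwell system, with multiplicities, to a damped half-wave operator on $(\Gamma,g_B)$ with damping $a$. After that we adapt ideas developed for the damped wave equation: averaging and concentration (Lebeau \cite{Le}, Sj\"ostrand \cite{Sj}), clusters on Zoll manifolds (Weinstein \cite{W}, Hitrik \cite{Hi}) and separation on surfaces of revolution (Asch and Lebeau \cite{AL}). For Theorem \ref{t3} we let $g_B$ run over all round metrics conformal to $g$, and we conclude with H.~Hopf's argument on holomorphic quadratic differentials.

In Section 2 we express the eigenvalue problem by the scalar Dirichlet-to-Neumann operator, which is studied in Section 3. The reduction to a scalar operator is made in Section 4. Theorems \ref{t1} and \ref{t2} are proved in Section 5, and Theorems \ref{t3} and \ref{t4} in Section 6.

\section{Boundary operator for Maxwell's equations}

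The unitary map $(E,H)\mapsto(H,-E)$ transforms the generator with coefficient $\gamma$ into the one with coefficient $1/\gamma$. We therefore assume from now on that $\gamma=\gamma_0>1$, and we put
$$\beta=1/\gamma,\qquad \mu=-\lambda.$$
Thus $s^2=1-\beta^2$. Let $\Sc=d\nu$ be the shape operator, which is positive definite. A field $e:\Gamma\to\C^3$ is written $e=e_t+e_n\nu$, where $e_t$ is tangential. The eigenvalue problem is
\begin{equation}\label{eq:2.1}
\curl E=\mu H,\quad\curl H=-\mu E\quad{\rm in}\ \Omega,\qquad\nu\wedge H=\beta E_t\quad{\rm on}\ \Gamma.
\end{equation}

For $\re\mu>0$ let $\nc(\mu)f=-\pa_\nu u|_\Gamma$, where $u\in L^2(\Omega)$ solves $(\Delta-\mu^2)u=0$, $u|_\Gamma=f$. It is well known that $\nc(\mu)$ is a pseudo-differential operator with principal symbol $|\xi|$, that it equals its transpose, and that it extends meromorphically to $\C$ without poles in $\re\mu\ge0$. Green's formula gives
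\begin{equation}\label{eq:2.2}
\re\bigl(\bar\mu\la\nc(\mu)f,f\ra\bigr)=\re\mu\,\bigl(\|\nabla u\|^2+|\mu|^2\|u\|^2\bigr),
\end{equation}
so $\nc(\mu)+\mu$ is invertible for $\re\mu>0$. We let $\nc(\mu)$ act on the Cartesian components of $e$ and define
\begin{equation}\label{eq:2.3}
\begin{aligned}
\cc(\mu)e=\nc(\mu)e&+\nabla_\Gamma e_n-\Sc e_t-\mu\beta e_t\\
&+\bigl(\mu e_n-\dive_\Gamma((1+\beta)e_t)-(\tr\Sc)e_n\bigr)\nu.
\end{aligned}
\end{equation}
The classical principal symbol of $\cc(\mu)$ has determinant $-\beta|\xi|^3$ (see (\ref{eq:4.1}) below). Hence $\cc(\mu):H^1(\Gamma;\C^3)\to L^2(\Gamma;\C^3)$ is elliptic and Fredholm.

A \emph{characteristic value} of a holomorphic Fredholm family $B(\mu)$ is a point $\mu_0$ at which it is not invertible. Let $d_k$ be the dimension of the space of vector valued polynomials $e(\mu)$ of degree less than $k$ with $B(\mu)e(\mu)=\oc((\mu-\mu_0)^k)$. The multiplicity of $\mu_0$ is $\lim d_k$. It is unchanged by multiplication by invertible holomorphic families and by passing to a Schur complement. If $B-I$ has finite rank, it is the order of the zero of $\det B$ (see \cite{GS} and \cite[Appendix C]{DZ}).

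\begin{prop}\label{p21}
For $\re\mu_0>0$ the algebraic multiplicity of $-\mu_0$ as an eigenvalue of $G_b$ is equal to the multiplicity of $\mu_0$ as a characteristic value of $\cc$.
\end{prop}

\begin{proof}
Let $E$ be the decaying solution of $(\Delta-\mu^2)E=0$, $E|_\Gamma=e$, and put $\varphi=\dive E|_\Gamma$. On $\Gamma$ we have
$$\nu\wedge\curl E=(\nc e)_t+\nabla_\Gamma e_n-\Sc e_t,\qquad\varphi=-(\nc e)_n+\dive_\Gamma e_t+(\tr\Sc)e_n.$$
Therefore
$$(\cc e)_t=\nu\wedge\curl E-\mu\beta e_t,\qquad(\cc e)_n=-\varphi+\mu e_n-\dive_\Gamma(\beta e_t).$$
Since $\dive_\Gamma(\nu\wedge\curl E)=-\nu\cdot\curl\curl E=\nc\varphi+\mu^2e_n$, it follows that
\begin{equation}\label{eq:2.4}
\dive_\Gamma(\cc e)_t-\mu(\cc e)_n=(\nc+\mu)\varphi.
\end{equation}
These identities extend by continuity to distributions $e$.

Suppose that $\cc e=0$. Then $e$ is smooth, and (\ref{eq:2.4}) gives $\varphi=0$, so $\dive E=0$. Thus $(E,\mu^{-1}\curl E)$ is a smooth, exponentially decreasing solution of (\ref{eq:2.1}), and it belongs to $D(G_b)$. Conversely, let $(E,H)\in D(G_b)$ solve (\ref{eq:2.1}). Then $\dive E=0$ and $(\Delta-\mu^2)E=0$, so $E$ is determined by its trace $e\in H^{-1/2}$. We have $(\cc e)_t=0$, and (\ref{eq:2.4}) gives $(\cc e)_n=0$.

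All operators used here, including $\mu^{-1}$ and $(\nc+\mu)^{-1}$, are holomorphic at $\mu_0$. The argument therefore applies to Taylor polynomials in $\mu$ modulo $(\mu-\mu_0)^k$. It shows that the number $d_k$ for $\cc$ equals the number $d_k$ for $G_b+\mu$, which is $\dim\ker(G_b+\mu_0)^k$.
\end{proof}

\section{Semiclassical Dirichlet-to-Neumann operator near the imaginary axis}

By complex conjugation it is enough to consider $\im\mu>0$. For $0<h\ll1$ and fixed $L>0$ put
$$\mu=\frac\omega h,\quad\omega=\ii+\zeta,\quad\nc_h(\zeta)=h\nc(\mu),\quad D_\ep=\{|\zeta|<\ep,\ \re\zeta\ge-Lh\}.$$
We identify functions on $\Gamma$ with half-densities by means of $dS$ and use the Weyl quantisation $\Op_h$ (see \cite{DS}). Symbols are then invariantly defined modulo $\oc(h^2)$, and the product of two operators has symbol $b_1b_2+\frac h{2\ii}\{b_1,b_2\}+\oc(h^2)$. We write $H_h^k$ for the semiclassical Sobolev spaces.

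Let $r_0=|\xi|^2$. Away from the glancing set $\{r_0=1\}$, and for small $\zeta$, set
$$\rho=\sqrt{r_0+\omega^2},\qquad\ell=\frac12\Bigl(\tr\Sc-\frac{\la\Sc\xi,\xi\ra}{\rho^2}\Bigr).$$
The root is holomorphic in $\zeta$, and at $\zeta=0$ it equals $\ii\sqrt{1-r_0}$ for $r_0<1$ and $\sqrt{r_0-1}$ for $r_0>1$. Fix $\chi_0\in C_0^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$ and put $X_\delta=\chi_0((-h^2\Delta_\Gamma-1)/\delta)$.

Results of the following type are known (see \cite{StV}, \cite{P1}). We give a proof because we need the term $\ell$ and uniformity in $\zeta$.

\begin{prop}\label{p31}
The following statements hold for small $h$, with norms in ${\mathcal L}(H_h^1(\Gamma),L^2(\Gamma))$.

{\rm(a)} $\nc_h$ is holomorphic and uniformly bounded in $D_{1/2}$.

{\rm(b)} For every $\delta>0$ there are $\ep>0$ and a first order $h$-pseudo-differential operator $\tilde\nc(\zeta)$, holomorphic for $|\zeta|<\ep$, with symbol $\rho+h\ell+\oc(h^2)$ on $\{|r_0-1|\ge\delta/2\}$, such that in $D_\ep$
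$$(\nc_h-\tilde\nc)(I-X_\delta)=\oc(h^\infty),\qquad(I-X_\delta)(\nc_h-\tilde\nc)=\oc(h^\infty).$$

{\rm(c)} For every $\eta>0$ and all sufficiently small $\delta$ there is $\ep>0$ such that $\|X_\delta\nc_h\|\le\eta$ in $D_\ep$.
\end{prop}

\begin{proof}
Since $K$ is non-trapping, the continued Dirichlet resolvent $R_D(\mu)=(\mu^2-\Delta)^{-1}$ is holomorphic for $\re\mu\ge-L$, $|\mu|$ large, and for $\chi\in C_0^\infty(\R^3)$
\begin{equation}\label{eq:3.1}
\|\chi R_D(\mu)\chi\|_{L^2\to H_h^2}\le Ch,\qquad\zeta\in D_{1/2}
\end{equation}
(see \cite{Va}, \cite[Section 4.6]{DZ}).

(a) Let $u$ be the solution with boundary value $f$ and let $\Omega_1$ be a bounded collar of $\Gamma$. Rellich's identity, with a multiplier supported in $\bar\Omega_1$ and equal to $\pa_\nu\bar u$ on $\Gamma$, yields
\begin{equation}\label{eq:3.2}
\|\nc_hf\|^2\le C\|f\|^2_{H_h^1}+C(1+|\re\mu|)\|u\|^2_{H^1_h(\Omega_1)}.
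\end{equation}
If $\re\mu\ge1$, then (\ref{eq:2.2}) gives $\re\mu\,\|u\|^2_{H_h^1(\Omega)}\le C\|\nc_hf\|\|f\|$, and hence
\begin{equation}\label{eq:3.3}
\|\nc_hf\|+\|u\|_{H_h^1(\Omega_1)}\le C\|f\|_{H_h^1}.
\end{equation}
If $-L\le\re\mu\le1$, let $u_1$ be the solution corresponding to $1+\ii\im\mu$ and let $\chi=1$ near $\bar K$. Then $u=\chi u_1+R_D(\mu)(\Delta-\mu^2)\chi u_1$ and $\|(\Delta-\mu^2)\chi u_1\|\le Ch^{-1}\|f\|_{H^1_h}$. So (\ref{eq:3.1}) and (\ref{eq:3.2}) give (\ref{eq:3.3}) again.

By (a) and the two constants theorem, a bound $\eta\le1$ for one of the operators in (b) or (c) on a segment $\{\re\zeta=-Lh,\ |\im\zeta|\le5\ep\}$ implies the bound $C\eta^{1/2}$ in $D_\ep$. We may therefore assume that $\re\zeta=-Lh$.

(b) Let $y$ be the distance to $K$ and put $j=\det(I+y\Sc)$, $v=j^{1/2}u$. With a prime denoting $\pa_y$, the equation for $u$ becomes
\begin{equation}\label{eq:3.4}
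h^2v''=(P_y+\omega^2)v,\qquad\nc_hf=-hv'(0)+\frac h2(\tr\Sc)f.
\end{equation}
Here $P_y$ is self-adjoint in $L^2(\Gamma)$, its symbol is $r_y+\oc(h^2)$, and $\pa_yr_y|_{y=0}=-2\la\Sc\xi,\xi\ra$. For $|r_0-1|\ge\delta/10$ and small $y,\zeta$ we solve the equation $Q^2-hQ'=P_y+\omega^2$ modulo $\oc(h^\infty)$ by recursion. The symbol of $Q$ is holomorphic in $\zeta$ and equals
$$\sqrt{r_y+\omega^2}+\frac{h\,\pa_yr_y}{4(r_y+\omega^2)}+\oc(h^2).$$
Thus $\tilde\nc=Q(0)+\frac h2\tr\Sc$ has the required symbol.

Solve $hv'=-Qv$, $v(0)=(I-X_{\delta/3})f$, for small $y$. This problem is parabolic for $r_0>1$. For $r_0<1$ it is hyperbolic, since the symbol of $Q$ is purely imaginary modulo $\oc(h)$. Multiplying $j^{-1/2}v$ by a cut-off in $y$, we obtain a function $\tilde u$ with $(\Delta-\mu^2)\tilde u=w+\oc(h^\infty)$, where $w$ is supported away from $\Gamma$. The region $r_0>1$ contributes $\oc(h^\infty)$ to $w$. The wave front set of the remaining part lies on rays which leave $\Gamma$ transversally, and by convexity these rays do not meet $\bar K$ again. By non-stationary phase, the convolution $\tilde w$ of $w$ with $e^{-\mu|x|}/4\pi|x|$ is $\oc(h^\infty)$ near $\bar K$. By (\ref{eq:3.1}), $\tilde u+\tilde w$ differs near $\Gamma$ from the exact solution by $\oc(h^\infty)$. This proves the first estimate, with $\delta/3$ in place of $\delta$ and with a smoothing remainder.

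By transposition, $(I-X_\delta)\nc_h$ is pseudo-differential. Hence it changes only by $\oc(h^\infty)$ when it is multiplied on the right by $I-X_{\delta/3}$, and the second estimate follows.

(c) We use a form of the argument of G\'erard and Leichtnam \cite{GL} at diffractive points. If the statement is false, there is a sequence along which $\delta,h,\zeta\to0$, $\|f\|_{H_h^1}=1$ and $\|X_\delta\nc_hf\|\ge\eta>0$. By (\ref{eq:3.3}) we may assume that $hv'(0)$ has a semiclassical measure $m_0$ on $T^*\Gamma$, and that there is a finite measure $m\ge0$ with
$$\int\la\Op_h(b)v,v\ra\,dy\to m(b),\qquad b\in C_0^\infty([0,y_0)\times T^*\Gamma).$$
Our assumption implies $m_0(\{r_0=1\})\ge\eta^2$.

Write (\ref{eq:3.4}) as $h^2v''=-{\mathsf R}v+hcv$, where $c$ is a bounded constant and ${\mathsf R}$ is self-adjoint. The principal symbol of ${\mathsf R}$ differs from $R=1-r_y$ by a constant which tends to $0$. Integration by parts gives $\int\la\Op_h(b)hv',hv'\ra dy\to m(bR)$. Take $b=\chi_0(y/\theta)\chi_0(R/\theta)$ with $\theta>0$ small, and $B=\Op_h(b)$. Then $[{\mathsf R},B]=\oc(h^2)$, and
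\begin{align*}
\frac d{dy}\Bigl(\la Bhv',hv'\ra+\re\la B{\mathsf R}v,v\ra\Bigr)&=\la B'hv',hv'\ra+\re\la(B{\mathsf R})'v,v\ra\\
&\quad+2\re\la cBv,hv'\ra+h^{-1}\re\la[{\mathsf R},B]v,hv'\ra.
\end{align*}
We integrate in $y$ and pass to the limit. Since $|R|\le2\theta$ on the support of $b$, we get
$$m_0(b|_{y=0})+m(b\,\pa_yR)\le2|m(R\,\pa_yb)|+C\sqrt\theta.$$
By convexity $b\,\pa_yR\ge0$. The functions $R\,\pa_yb$ are uniformly bounded and tend to $0$ at every point as $\theta\to0$. Hence $m_0(\{r_0=1\})=0$, a contradiction.
\end{proof}

\section{Properties of the operator $\tc(\zeta)$}

Put $\tc(\zeta)=h\cc(\mu)$ and $\tau=\xi/|\xi|$. Away from the glancing set, the principal symbol of $\tc$ in the basis $(\nu\wedge\tau,\tau,\nu)$ is
\begin{equation}\label{eq:4.1}
\begin{pmatrix}\rho-\omega\beta&0&0\\0&\rho-\omega\beta&\ii|\xi|\\0&-\ii(1+\beta)|\xi|&\rho+\omega\end{pmatrix}.
\end{equation}
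The lower block has determinant $(\rho+\omega)(\omega-\beta\rho)$. At $\zeta=0$ this vanishes nowhere, not even for $r_0=1$. The upper entry is
\begin{equation}\label{eq:4.2}
t_0=\rho-\omega\beta=k\,\bigl(\zeta-\ii(p-1)\bigr),\qquad k=\frac{s^2(\omega+\ii p)}{\rho+\omega\beta}.
\end{equation}
At $\zeta=0$ it vanishes exactly on $\Sigma=\{p=1\}=\{r_0=s^2\}$. There $\rho=\ii\beta$ and $\la\Sc\xi,\xi\ra=s^2\kappa_\parallel$, so that
\begin{equation}\label{eq:4.3}
k=\frac{s^2}\beta,\qquad\ell-\kappa_\perp=\frac12(\gamma^2\kappa_\parallel-\kappa_\perp)=ka\qquad{\rm on}\ \Sigma,\ \zeta=0.
\end{equation}

We call a pair $(P,A)$ of self-adjoint classical pseudo-differential operators on $\Gamma$, independent of $h$, \emph{admissible} if the following holds. The operator $P$ has order $1$, principal symbol $p$ and vanishing subprincipal symbol. The operator $A$ has order $0$, and its principal symbol $a_1$ satisfies $a-a_1=H_p\Theta$ with $\Theta$ real, smooth and homogeneous of degree $0$. Fix a non-decreasing $\phi\in C^\infty(\R)$ which equals $t-1$ for $|t-1|\le1/4$ and is locally constant for $|t-1|\ge1/2$. Fix also $\psi\in C_0^\infty((0,\infty);[0,1])$ equal to $1$ on $[1/2,3/2]$.

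\begin{prop}\label{p41}
Let $(P,A)$ be admissible and let $L>0$. There is $\ep>0$ such that for small $h$ one has a holomorphic family
\begin{equation}\label{eq:4.4}
F(z)=z-\frac\ii h\phi(hP)+A+Z(z),\qquad\|Z(z)\|_{L^2\to L^2}\le Ch(1+|z|),
\end{equation}
defined for $|z|<\ep/h$, $\re z>-L$, with the same characteristic values and multiplicities as $z\mapsto\cc(\ii/h+z)$.

If $K,\gamma,P,A$ and $\Theta$ are invariant under the rotations about an axis, then so is $F$, and the multiplicities agree in each eigenspace of the generator of the rotations.
\end{prop}

\begin{proof}
\emph{Step 1. An invertible modification of $\tc$.} Take $q\in C_0^\infty((0,1);[0,1])$ equal to $1$ near $[\min s^2,\max s^2]$ and define
$$Jf=\nu\wedge h\nabla_\Gamma(-h^2\Delta_\Gamma)^{-1/2}q(-h^2\Delta_\Gamma)f.$$
This operator has finite rank, its principal symbol is $\ii q(r_0)\,\nu\wedge\tau$, and $J^*J=q^2(-h^2\Delta_\Gamma)$. Let $\tilde\tc=\tc+JJ^*$. Its symbol is (\ref{eq:4.1}) with $t_0$ replaced by $t_0+q^2$. At $\zeta=0$ the function $t_0$ is purely imaginary on the support of $q(r_0)$. So at $\zeta=0$ this matrix is continuous and invertible on all of $T^*\Gamma$, with inverse $\oc(\la\xi\ra^{-1})$.

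Let $\tilde\tc_\delta$ be obtained from $\tilde\tc$ by replacing $\nc_h$ with $(I-X_\delta)\tilde\nc$. It is a pseudo-differential operator. For $|\zeta|<\ep(\delta)$ its principal symbol differs from the above matrix by $\oc(\sqrt\delta)$. Thus for small $\delta$ and $h<h(\delta)$ it has an inverse $L^2\to H_h^1$ bounded independently of $\delta$. By Proposition \ref{p31}, $\tilde\tc-\tilde\tc_\delta=X_\delta\nc_h+\oc(h^\infty)$ is as small as we wish. We fix $\delta$ small and conclude that $\tilde\tc^{-1}$ exists and is uniformly bounded in some $D_\ep$.

\emph{Step 2. A scalar operator.} We have $\tc=\tilde\tc(I-\tilde\tc^{-1}JJ^*)$. The last factor has the same determinant as
$$W(\zeta)=I-J^*\tilde\tc^{-1}J,$$
so $\tc$ and $W$ have the same characteristic values and multiplicities. By Proposition \ref{p31}(b), we may replace $\tilde\tc^{-1}$ in $W$, modulo $\oc(h^\infty)$, by a microlocal parametrix near the support of $q(r_0)$. Hence $W$ is a scalar pseudo-differential operator. Its symbol is $w_0+hw_1+\oc(h^2)$, where $w_0=t_0/(t_0+q^2)$ on the support of $q(r_0)$ and $w_0=1$ elsewhere.

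We compute $w_1$ microlocally near $\Sigma$, where $J^*J=I$. The range of $J$ consists of tangential fields, so (\ref{eq:2.3}) gives
$${\mathsf t}:=J^*\tc J=J^*(\nc_h-\omega\beta-h\Sc)J.$$
Let $e_1,e_2,e_3$ be the components of $\nu\wedge\tau$, which are real. For a scalar symbol $b$, the Poisson brackets in the symbol of $J^*\Op_h(b)J$ add up to
$$\sum_l\bigl(\{e_l,b\}e_l+e_l\{b,e_l\}+b\{e_l,e_l\}\bigr)=0.$$
Since $J^*J=I$, this symbol is $b+\oc(h^2)$. Consequently ${\mathsf t}$ has symbol $t_0+h(\ell-\kappa_\perp)+\oc(h^2)$.

The block form of (\ref{eq:4.1}) shows that
$$\tilde\tc J=J(1+{\mathsf t})+hY,\qquad J^*\tilde\tc^{-1}=(1+{\mathsf t})^{-1}J^*+\oc(h),$$
with $Y$ bounded, and $J^*Y=0$ by the definition of ${\mathsf t}$. Applying $J^*\tilde\tc^{-1}$ to the first equality, we find $I=J^*\tilde\tc^{-1}J(1+{\mathsf t})+\oc(h^2)$. Thus $W=I-(1+{\mathsf t})^{-1}+\oc(h^2)$ near $\Sigma$, and (\ref{eq:4.3}) yields
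\begin{equation}\label{eq:4.5}
w_1=ka\qquad{\rm on}\ \Sigma,\ \zeta=0.
\end{equation}

\emph{Step 3. Division.} Put $f_0=\zeta-\ii\phi(p)$. By (\ref{eq:4.2}), $w_0/f_0=k/(1+t_0)$ near $\Sigma$. So for small $\zeta$ the quotient $w_0/f_0$ is an elliptic symbol of order $0$, holomorphic in $\zeta$. As $T^*\Gamma$ is simply connected, we may write it as $c^2$. Set
$$F_0=\zeta-\ii\phi(hP)+hA\psi(hP),\qquad U_\pm=\Op_h\bigl(c\,e^{\pm\psi(p)\Theta}\bigr).$$
The operator $F_0$ has symbol $f_0+ha_1\psi(p)+\oc(h^2)$. Therefore $U_+F_0U_-$ has principal symbol $w_0$. On $\Sigma$, at $\zeta=0$, the coefficient of $h$ in its symbol is
$$c^2a_1+\frac{c^2}{2\ii}\{f_0,-2\Theta\}=k(a_1+H_p\Theta)=ka.$$
By (\ref{eq:4.5}), $W-U_+F_0U_-=h\Op_h(d)+\oc(h^2+h|\zeta|)$, where $d$ is independent of $\zeta$ and vanishes on $\Sigma$. Since $dp\ne0$ on $\Sigma$, the symbol $d$ is divisible by $\phi(p)$. We can thus remove $d$ by adding to $U_+$ an operator of the form $h\Op_h(d')$. The operators $U_\pm$ are invertible for small $h$, and we obtain
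$$U_+^{-1}WU_-^{-1}=F_0+\oc(h^2+h|\zeta|).$$
Finally, we multiply on the left by the invertible operator
$$I+hA(I-\psi(hP))(\zeta-\ii\phi(hP))^{-1}.$$
This replaces $A\psi(hP)$ by $A$, with an error $\oc(h^2)$. Setting $\zeta=hz$ and dividing by $h$ gives (\ref{eq:4.4}).

In the symmetric case $\tc$, $J$ and $W$ commute with the rotations, and all the symbols above are invariant. If the quantisation is averaged over the rotations, every factor commutes with them. This proves the last statement.
\end{proof}

\section{Relation between the eigenvalues and the averages of $a$}

The operator $P_B=\sqrt{-\Delta_{g_B}}$, acting on half-densities, has principal symbol $p$ and vanishing subprincipal symbol. For an admissible pair and $f\in C(\R)$ we have
\begin{equation}\label{eq:5.1}
\tr\bigl(\one_{P\le r}f(A)\bigr)=\frac{r^2}{(2\pi)^2}\int_{p\le1}f(a_1)\,dxd\xi+o(r^2).
\end{equation}
For polynomials $f$ this is the local Weyl law \cite[Section 29.1]{Ho}, and the general case follows by uniform approximation.

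\begin{proof}[Proof of Theorem \ref{t1}]
We have $a-\la a\ra_T=H_p\Theta$ with $\Theta=-\int_0^T(1-t/T)\,a\circ e^{tH_p}dt$. So we may take $P=P_B$ and $a_1=\la a\ra_T$. The essential spectrum of $A$ is the range of $a_1$. After adding a smoothing operator of finite rank, we may assume that the spectrum of $A$ lies in any prescribed neighbourhood of this range. In particular, we assume $\|A\|\le a^*:=\max|a|+1$.

Given $\ep>0$, choose $T$ and $A$ so that $A\ge a_--\ep/2$. Let $\lambda=-\mu\notin\Lambda$ be a large eigenvalue with $\im\mu>0$. By \cite{CPR2}, $\re\mu\le C(\im\mu)^{3/4}$, so Proposition \ref{p41} applies with $h=1/\im\mu$ and $z=\re\mu>0$. We have
$$\re\la F(z)u,u\ra\ge\bigl(z+a_--\ep/2-Ch(1+z)\bigr)\|u\|^2.$$
Thus $F(z)$ is invertible if $z\ge\ep-a_-$ and $h$ is small, and it follows that $\re\lambda>a_--\ep$. The same estimate shows that $\cc(\mu)$ is invertible for some $\mu$. By the analytic Fredholm theorem, bounded subsets of $\{\re\mu\ge0\}$ contain finitely many characteristic values. This proves the statement on the location. Condition (\ref{eq:1.4}) means that $a>0$, and then $a_->0$.

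We turn to the upper bounds. Fix $0<\delta\le1$ and put $B=(3\delta-A)_+$, so that $A+B\ge3\delta$. For a large integer $n$ take $h=1/n$ and
$$\Pi_n=\one_{|P-n|\le M},\qquad B_n=\Pi_nB\Pi_n.$$
We claim that for large $M$, depending only on $\delta$ and $a^*$, the operator $F(z)+B_n$ has an inverse of norm at most $C_\delta$ in the rectangle $-\delta<\re z<a^*+3$, $|\im z|<2$. Indeed, on the range of $I-\Pi_n$ we have $|h^{-1}\phi(hP)|\ge M$, so the corresponding diagonal block has an inverse which is $\oc(1/M)$. The off-diagonal blocks are bounded by $a^*+1$. The Schur complement on the range of $\Pi_n$ therefore has real part at least $2\delta-\oc(h)-\oc(1/M)\ge\delta$, and the claim follows.

The characteristic values of $F$ in this rectangle are the zeros of
$$\Delta_n(z)=\det\bigl(I-B_n(F(z)+B_n)^{-1}\bigr),\qquad|\Delta_n(z)|\le e^{C_\delta\tr B_n}.$$
At $z_0=a^*+2$ we have $\|F(z_0)^{-1}\|\le1$ and $\Delta_n(z_0)^{-1}=\det(I+B_nF(z_0)^{-1})$. Hence $|\Delta_n(z_0)|\ge e^{-\tr B_n}$. By Jensen's formula there are at most $C'_\delta\tr B_n$ zeros with $0\le\re z\le a^*+2$, $|\im z|\le1$. Moreover,
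$$\sum_{n\le r+1}\tr B_n\le(2M+1)\tr(\one_{P\le r+1+M}B).$$
Applying (\ref{eq:5.1}), we get
$$\limsup_{r\to\infty}r^{-2}N_B(r)\le C''_\delta\int_{p\le1}(3\delta-\la a\ra_T)_+\,dxd\xi,$$
where $C_\delta''$ does not depend on $T$. So $N_B(r)=\oc(r^2)$. If $\bar a\ge3\delta$ almost everywhere, we let $T\to\infty$ and obtain $N_B(r)=o(r^2)$. Finally, the mean of $a$ over the directions at a point $x$ is $\frac\gamma4\tr\Sc>0$. So $\bar a$ is a positive constant in the ergodic case.
\end{proof}

Under (R) we call \emph{sectors} the eigenspaces of the generator $D$ of the rotations. Under (Z) we put $D=0$, so that $L^2(\Gamma)$ is the only sector.

\begin{lem}\label{l51}
Assume {\rm(Z)} or {\rm(R)}. There are an admissible pair $(P,A)$ with $a_1=\bar a$ and a constant $c_0>0$ such that $P,A,D$ commute and, in each sector, distinct eigenvalues of $P$ greater than $1/c_0$ differ by at least $4c_0$. Under {\rm(R)} the function $\Theta$ is rotation invariant.
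\end{lem}

\begin{proof}
In both cases there is a first order self-adjoint elliptic operator ${\mathcal I}$ which commutes with $D$, has spectrum in a translate of $\Z$, and is such that $P_B-\Phi(D,{\mathcal I})$ has order $-1$ for a real classical symbol $\Phi$ of order $1$. Under (Z) this is proved in \cite{W}, \cite{CV1}, and $\Phi(D,{\mathcal I})=2\pi{\mathcal I}/T_0$, where $T_0$ is the period. Under (R) it is Colin de Verdi\`ere's theorem on simple surfaces of revolution \cite[Section 6]{CV2}. In that case the joint spectrum lies in the cone $\{|\eta_1|\le\eta_2\}$, and the principal symbol $\iota$ of ${\mathcal I}$ is the action variable.

Let $\Phi_1$ be the principal part of $\Phi$. Under (R), $2\pi/\pa_2\Phi_1$ is the period of the oscillation in latitude of a geodesic of unit speed. It is positive and bounded, because the equator is non-degenerate. So in both cases $\pa_2\Phi_1$ has a positive lower bound on the relevant cone, and $P=\Phi(D,{\mathcal I})$ has the required gaps.

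Let $A_0$ be self-adjoint, with principal symbol $a$, and commuting with $D$. Then
$$A=\frac1{2\pi}\int_0^{2\pi}e^{\ii t{\mathcal I}}A_0e^{-\ii t{\mathcal I}}dt$$
commutes with $D$ and ${\mathcal I}$, hence with $P$. By Egorov's theorem, $a_1$ is the mean of $a$ along the periodic flow of $H_\iota$. Thus $a-a_1=H_\iota\Theta_1$ with $\Theta_1$ smooth, and rotation invariant under (R). On these functions $H_p=(\pa_2\Phi_1)H_\iota$, and the factor is constant along both flows. So we may take $\Theta=\Theta_1/\pa_2\Phi_1$. Since $H_pa_1=0$, we have $a_1=\bar a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We apply Proposition \ref{p41} to this pair with $L=\|A\|+3$. We count all characteristic values $\mu$ of $\cc$ with $|\re\mu|<\|A\|+2$ and $\im\mu$ large, on both sides of the imaginary axis. The operator $F(z)-Z(z)$ is normal. Taking $h=1/\im\mu$, we see that if $\mu$ is a characteristic value in some sector, then $P$ has in that sector an eigenvalue $\im\mu+\oc(h)$.

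Now let $\varpi$ be a large eigenvalue of $P$ in a sector, let $\ec$ be its eigenspace in this sector, and take $h=1/\varpi$. Restrict $F(z)$ to the sector, with $|\re z|<\|A\|+2$, $|\im z|<2c_0$. By Lemma \ref{l51}, the diagonal block on $\ec^\perp$ has a uniformly bounded inverse, and the off-diagonal blocks are $\oc(h)$. The Schur complement on $\ec$ is a holomorphic matrix
$${\mathcal M}(z)=z+A|_\ec+\oc(h).$$
Its characteristic values $z_j$ lie within $\oc(h)$ of the spectrum of $-A|_\ec$, and by Rouch\'e's theorem their number is $\dim\ec$. We integrate over the boundary of the rectangle $|\re z|\le\|A\|+1$, $|\im z|\le c_0$, on which ${\mathcal M}'=I+\oc(h)$. For every polynomial $f$ this gives
$$\sum_jf(-z_j)=\frac1{2\pi\ii}\tr\oint f(-z){\mathcal M}(z)^{-1}{\mathcal M}'(z)\,dz=\tr f(A|_\ec)+\oc(h\dim\ec).$$
Since $\im z_j=\oc(h)$, we may replace $z_j$ by $\re z_j$ on the left. All estimates are uniform with respect to the sector. Summing over all $\ec$ and using (\ref{eq:5.1}), we obtain
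$$\sum_{C\le\im\mu\le r}f(-\re\mu)=\frac{r^2}{(2\pi)^2}\int_{p\le1}f(\bar a)\,dxd\xi+o(r^2),$$
where the sum is over the characteristic values in the strip. So the measures $r^{-2}\sum\delta_{-\re\mu}$ converge weakly to the image under $\bar a$ of the measure $(2\pi)^{-2}dxd\xi$ on $\{p\le1\}$.

By Proposition \ref{p21} and Theorem \ref{t1}, the characteristic values with $\re\mu>0$ in this sum correspond, up to finitely many, to the eigenvalues $\lambda\notin\Lambda$ with $\im\lambda<0$. For them $|\lambda|=\im\mu+o(1)$. We evaluate the measures on $(-\infty,\alpha)$ and multiply by $2$ to include the conjugate eigenvalues. This gives the first formula, and (\ref{eq:1.5}) follows from it and (\ref{eq:1.2}).
\end{proof}

\section{Obstacles with infinitely many non-real eigenvalues}

\begin{proof}[Proof of Theorem \ref{t3}]
A ball satisfies (\ref{eq:1.4}) for every $\gamma$. For the converse, fix a conformal diffeomorphism $w:\Gamma\to\C\cup\{\infty\}$. For $w_1\in\C$ and $R_1>0$ the metric
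\begin{equation}\label{eq:6.1}
g_0=\frac{4R_1^2|dw|^2}{(R_1^2+|w-w_1|^2)^2}
\end{equation}
has curvature $1$, and $g=e^{2u}g_0$ with $u\in C^\infty(\Gamma)$. For small $\varepsilon>0$ put $\gamma=(1-\varepsilon^2e^{-2u})^{-1/2}$. Then $g_B=\varepsilon^2g_0$ satisfies (Z), and $\gamma\to1$ in $C^\infty$ as $\varepsilon\to0$.

Let $\sigma$ be the trace-free part of the second fundamental form. By (\ref{eq:1.3}),
$$a=\frac\gamma4\tr\Sc+\frac{\gamma+\gamma^{-1}}{2s^2}\sigma(\tau,\tau),\qquad{\rm so}\qquad\varepsilon^2a=\sigma(\tau_0,\tau_0)+\oc(\varepsilon^2),$$
where $\tau_0=e^u\tau$ is a unit vector for $g_0$. For a great circle $c$ of $g_0$ let $X(c)$ be the mean of $\sigma(\tau_0,\tau_0)$ along $c$. Since $\sigma$ is trace-free, $X$ has mean zero on the space of great circles. If $X\not\equiv0$, it is therefore negative somewhere, and for small $\varepsilon$ the function $\bar a$ is negative on an open set. Theorem \ref{t2}, with a suitable $\alpha<0$, then gives $\liminf r^{-2}N_B(r)>0$.

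It remains to show that $K$ is a ball if $X\equiv0$ for all the metrics (\ref{eq:6.1}). Write $\sigma=\re({\mathsf q}(w)dw^2)$ and consider a circle $c(t)=w_0+Re^{\ii t}$. For $d\in\C$, $|d|<R$, choose $w_1=w_0-d$ and $R_1^2=R^2-|d|^2$. Then
$$|\dot c(t)|_{g_0}=\frac{R_1}{R+\re(\bar de^{\ii t})}.$$
So $c$ has length $2\pi$, and it is a great circle of $g_0$. The equality $X(c)=0$ means that $\int\sigma(\dot c,\dot c)|\dot c|_{g_0}^{-1}dt=0$, that is,
$$\int_0^{2\pi}\re\bigl({\mathsf q}(c(t))e^{2\ii t}\bigr)\bigl(R+\re(\bar de^{\ii t})\bigr)dt=0.$$
As $d$ is arbitrary, Taylor's formula gives
$$0=\int_0^{2\pi}\re\bigl({\mathsf q}(c(t))e^{2\ii t}\bigr)e^{-\ii t}dt=\pi R\,\pa_{\bar w}{\mathsf q}(w_0)+\oc(R^2),\qquad R\to0.$$
Hence ${\mathsf q}$ is entire. Since $\sigma$ is smooth at $w=\infty$, we have ${\mathsf q}=\oc(|w|^{-4})$, and so ${\mathsf q}=0$. Thus every point of $\Gamma$ is umbilic and $K$ is a ball.
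\end{proof}

The next result requires no symmetry.

\begin{prop}\label{p61}
Let $c_\pm\subset\Sigma$ be the two lifts of an elliptic closed geodesic of $g_B$ with irrational rotation number $\vartheta$. Suppose that for some $\Theta$ the function $a_1=a-H_p\Theta$ attains its minimum $\alpha<0$ on $\Sigma$ exactly on $c_+\cup c_-$, with positive definite transversal Hessian. Then there is a sequence of eigenvalues with $\re\lambda\to\alpha$ and $|\im\lambda|\to\infty$.
\end{prop}

\begin{proof}
Take $P=P_B$ and let $T_0$ be the length of the geodesic. We use the first step of the quantum Birkhoff normal form \cite{Gu}, \cite{Z}. Microlocally near $c_+$ the operator $P$ is unitarily equivalent to $P_0+h^{-1}\Op_h(d)$ in $L^2(S^1_t\times\R_y)$, where
$$P_0=\frac{2\pi}{T_0}(D_t+\vartheta{\mathsf I})+{\rm const},\qquad{\mathsf I}=\frac{y^2+h^2D_y^2}{2h}.$$
Here $d\sim\sum h^jd_j$, the term $d_j$ vanishes to order $4-2j$ on $\{y=\eta=0\}$, and this set corresponds to the cone over $c_+$. The normal form at $c_-$ is obtained by complex conjugation.

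Let $1/h$ run over the large eigenvalues of $P_0$ on $\{{\mathsf I}=1/2\}$. The corresponding eigenfunctions give two Gaussian beams, concentrated on $c_+$ and $c_-$. Let $\ec$ be their span and $\Pi$ the orthogonal projection on $\ec$. Both $P-1/h$ and $A-\alpha$ are $\oc(h)$ on $\ec$. So for $|z+\alpha|\le1$ the operator $F(z)-z-\alpha$ and its adjoint have norm at most $C_1h$ on $\ec$. We claim that for small $h$
\begin{equation}\label{eq:6.2}
\|(I-\Pi)F(z)u\|\ge2C_1h\|u\|,\qquad u\perp\ec,\quad|z+\alpha|\le2C_1h.
\end{equation}
Assume this. As $F$ has index $0$, its block on $\ec^\perp$ is invertible, and the Schur complement on $\ec$ differs from $z+\alpha$ by at most $\frac32C_1h$. By Rouch\'e's theorem there is a characteristic value $z=-\alpha+\oc(h)$. It gives the eigenvalue $\lambda=\alpha-\ii/h+\oc(h)$.

If (\ref{eq:6.2}) fails, there is a sequence of unit vectors $u\perp\ec$ with $F(z)u=\oc(h)$. Then $\phi(hP)u=\oc(h)$, so $u=\psi(hP)u+\oc(h)$. Taking real parts gives $\la(A-\alpha)u,u\ra=\oc(h)$. By the sharp G\aa rding inequality, $\la\Op_h(b)u,u\ra=\oc(h)$ for every symbol with $0\le b\le C\psi^2(p)(a_1-\alpha)$. It follows that $u$ concentrates on $c_+\cup c_-$ and that $(A-\alpha)u=\oc(h^{1/2})$. Hence also $h^{-1}\phi(hP)u=\oc(h^{1/2})$.

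Microlocalise $u$ near $c_+$ and let $v$ be its image in $L^2(S^1\times\R)$. The preceding estimates give
$$\la{\mathsf I}v,v\ra\le C,\qquad\bigl(P_0+h^{-1}\Op_h(d)-h^{-1}\bigr)v\to0.$$
For fixed $M$ we have $\one_{{\mathsf I}\le M}\Op_h(d)=\oc(h^2)$, so $(P_0-h^{-1})\one_{{\mathsf I}\le M}v\to0$. Since $\vartheta$ is irrational, $|P_0-h^{-1}|$ is bounded from below, uniformly in $h$, on the orthogonal complement of the beam in the range of $\one_{{\mathsf I}\le M}$. Thus $\one_{{\mathsf I}\le M}v\to0$ and $\limsup\|v\|^2\le C/M$. So $v\to0$, and the same holds at $c_-$. This contradicts $\|u\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Parametrise the meridian by $(b\cos u,\sin u)$ and put $m=(b^2\sin^2u+\cos^2u)^{1/2}\in[1,b]$. The curvatures along the parallels and the meridians are
$$\kappa_1=\frac1{bm},\qquad\kappa_2=\frac b{m^3}.$$
Since $\kappa_2/\kappa_1\le b^2$, condition (\ref{eq:1.4}) holds for $b<\gamma$.

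Let $b>\gamma$. If $\xi$ makes the angle $\theta$ with the parallel, then $a$ is a positive constant multiple of
\begin{equation}\label{eq:6.3}
\frac{\gamma^2}{bm}-\frac b{m^3}+(\gamma^2+1)(\kappa_2-\kappa_1)\sin^2\theta.
\end{equation}
On the lifts $c_\pm$ of the equator this equals $\gamma^2/b-b<0$. Condition (R) holds, so $\bar a$ is continuous, and it is negative near $c_\pm$. Away from the equator and the meridians, $\bar a$ is a real analytic function of the absolute value of the Clairaut integral, which ranges over an interval. Hence $\vol\{\bar a=0\}=0$, and Theorem \ref{t2} gives the second statement.

The function $\gamma^2/(bm)-b/m^3$ has positive derivative in $m$ wherever it is negative. So by (\ref{eq:6.3}), $a|_\Sigma$ attains its minimum exactly on $c_+\cup c_-$, with positive definite transversal Hessian. The equator has length $2\pi b$ and the Gauss curvature equals $1$ on it. Its Poincar\'e map is thus a rotation by $2\pi b$. If $2b\notin\Z$, the orbits $c_\pm$ persist under small perturbations of $(K,\gamma)$ and remain elliptic.

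For the perturbed pair let $\alpha<0$ be the mean of $a$ on $c_\pm$. It is the same for both lifts, because $a$ is even in $\xi$. We solve the equation $H_p\Theta=a-\alpha$ modulo functions vanishing to second order on $c_\pm$. The restriction of $\Theta$ to $c_\pm$ is found by integration. Its transversal derivatives satisfy a linear periodic system, which has a unique periodic solution because $1$ is not an eigenvalue of the Poincar\'e map. The data of these equations vanish for the spheroid, so $\Theta$ can be chosen $C^\infty$ small. Then $a-H_p\Theta$ has its minimum $\alpha$ exactly on $c_+\cup c_-$, with positive definite transversal Hessian. If the rotation number is irrational, Proposition \ref{p61} applies, and the proof is complete.
\end{proof}

\end{document}
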